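# Weakly intense automorphisms of pro-$p$-groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a profinite group. We call a continuous automorphism of $G$ *weakly intense* if it maps every closed procyclic subgroup to a conjugate. For finite $G$, these are the automorphisms that fix every rational-valued character [Se, §13.1]. The *weak intensity* $\operatorname{wi}(G)$ of a pro-$p$-group $G$ is the largest order of a weakly intense automorphism of finite order prime to $p$.

Imposing the same condition on all closed subgroups gives the *intense* automorphisms of Stanojkovski [St]. She proves that, for $p>3$, exactly one infinite non-abelian pro-$p$-group has a non-trivial intense automorphism of order prime to $p$. It comes from the quaternion division algebra over $\mathbb Q_p$. Her proof uses non-cyclic subgroups to bound the rank, and then the classification of $3$-dimensional $p$-adic analytic groups.

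We determine what happens when only cyclic subgroups are controlled. The rank can now be infinite, and the answer is a group-theoretic characterization of the forms of $\mathrm{SL}_2$ over all local fields of residue characteristic $p>3$.

We begin with low class. A finite $p$-group $G$ of class $2$ is *semi-extraspecial* if each non-trivial coset of its commutator subgroup is a conjugacy class.

**Theorem A.** *Let $p$ be a prime number and let $G$ be a non-trivial pro-$p$-group.*

1. *If $G$ is abelian, then $\operatorname{wi}(G)=p-1$.*
2. *If $G$ has class $2$, then $\operatorname{wi}(G)=p-1$ when $G$ is semi-extraspecial of exponent $p$, and $\operatorname{wi}(G)=1$ otherwise.*
3. *In all other cases $\operatorname{wi}(G)\le2$.*

Theorem A is proven in Section 1. The value $2$ occurs in every class greater than $2$, as the quotients of the following groups show.

**Example.** Let $K$ be a non-archimedean local field of odd residue characteristic $p$, with valuation ring $\mathfrak o$ and uniformizer $\pi$. For $t\in\mathfrak o^*$, put
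$$\Delta=\mathfrak o[\mathrm i]\oplus\mathfrak o[\mathrm i]\mathrm j,\qquad \mathrm i^2=t,\quad \mathrm j^2=\pi,\quad \mathrm{ji}=-\mathrm{ij}.$$
Writing $x\mapsto x^*$ for quaternion conjugation, define
$$\mathrm S(K,\pi,t)=\{x\in1+\Delta\mathrm j: xx^*=1\}.$$
If $t$ is a square, this is a Sylow pro-$p$-subgroup of $\mathrm{SL}_2(\mathfrak o)$. Otherwise it is the Sylow pro-$p$-subgroup of $\mathrm{SL}_1(D)$, where $D$ is the quaternion division algebra over $K$. We will see that conjugation by $\mathrm i$ is weakly intense.

Let $(G_i)_{i\geq 1}$ be the closed lower central series of a pro-$p$-group $G$, and let $L(G)=\bigoplus L_i$, with $L_i=G_i/G_{i+1}$, be its graded Lie ring. We call $G$ a *pillar* if $L(G)$ can be made into a graded Lie algebra over a finite field so that:

1. each non-zero $L_i$ has dimension $2$ if $i$ is odd and dimension $1$ if $i$ is even;
2. $[x,L_k]=L_{i+k}$ whenever $0\ne x\in L_i$ and $k$ is odd.

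Pillars take over the role of the obelisks of [St]. As in [St], an automorphism is *concrete* if it has order $2$ and induces inversion on $G/G_2$.

**Theorem B.** *Let $p>3$ be a prime number.*

1. *If $G$ is a finite $p$-group of class $c\ge10$ with $\operatorname{wi}(G)>1$, then $G/G_{c-2}$ is a pillar with a concrete automorphism.*
2. *Every concrete automorphism of a pillar is weakly intense.*

Sections 2–4 are devoted to Theorem B. The main result is the following.

**Theorem C.** *Let $p>3$ be a prime number and let $G$ be an infinite non-abelian pro-$p$-group. The following are equivalent.*

1. *One has $\operatorname{wi}(G)>1$.*
2. *The group $G$ is a pillar with a concrete automorphism.*
3. *There is a local field $K$ of residue characteristic $p$ such that $G$ is isomorphic to a Sylow pro-$p$-subgroup of $\mathrm{SL}_2(\mathfrak o)$ or of $\mathrm{SL}_1(D)$.*

Neither finite generation nor linearity is assumed, and $K$ may have characteristic $0$ or $p$. The field is constructed from the group in Section 5. Section 6 completes the proof and derives a consequence for finite groups.

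**Theorem D.** *Let $p>3$ be a prime number and let $r,m$ be positive integers. If $G$ is an $r$-generated finite $p$-group with $\operatorname{wi}(G)>1$ whose class is large enough in terms of $p,r,m$, then $G/G_m\cong S/S_m$ for some $S=\mathrm S(K,\pi,t)$.*

For $p=3$ the example still has weak intensity $2$, but we do not obtain a classification.

Several ingredients have a history. Section 1 adapts arguments from [St], and Lemma 5 follows Macdonald's analysis of Camina groups [Ma]. Lie algebras with the property in Lemma 3(2) are studied in [GM], and the $2$-generated ones are called *thin*. Lemma 10 is a finite-class version of a result of Caranti, Mattarei, Newman and Scoppola [CMNS]. Thin algebras with $\dim L_4=2$ do exist [ACGMNO], so Section 3 has to use the automorphism to exclude them. Section 5 uses it as well: Ershov [Er] has constructed non-linear pro-$p$-groups whose Lie algebras are loop algebras of $\mathfrak{sl}_2$.

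### Symbols

Pro-$p$-groups may be finite, and a non-nilpotent group has class $\infty$. We write $[g,h]=ghg^{-1}h^{-1}$. An element $g\in G_i\setminus G_{i+1}$ has *depth* $i$ and *leading term* $\bar g\in L_i$. The centralizer of $g$ is $\mathrm C(g)$. Given an automorphism of order $2$, the sets of fixed and of inverted elements are $G^+$ and $G^-$. Other letters keep their meaning only within a section.

## 1. Coprime tools

This section collects the properties of coprime automorphisms that we need, and proves Theorem A.

**Lemma 1.** *Let $p$ be odd and let $\alpha$ be an automorphism of order $2$ of a pro-$p$-group $G$. Each $g\in G$ is uniquely a product $ch$ with $c\in G^-$ and $h\in G^+$. In particular, $G^\pm$ maps onto $(G/N)^\pm$ for each closed normal $\alpha$-stable subgroup $N$.*

*Proof.* The element $c$ has to be the unique square root of $g\alpha(g)^{-1}$, and this choice works. ∎

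For the rest of Section 1, let $\alpha$ be a weakly intense automorphism of a pro-$p$-group $G$, of order $n>1$ prime to $p$. It stabilizes each closed normal subgroup and is weakly intense on the quotient.

**Lemma 2.** *There is $\lambda\in\mathbb Z_p^*$ of order $n$ such that $\alpha$ acts on each $L_i$ as $\lambda^i$. Every element of depth $i$ is conjugate to an element $y$ with $\alpha(y)=y^{\lambda^i}$. In particular, $n$ divides $p-1$.*

*Proof.* By compactness we may take $G$ finite. By Glauberman's lemma [Is, Lemma 3.24], an $\alpha$-stable conjugacy class of subgroups contains an $\alpha$-stable member. Hence each element is conjugate to some $y$ with $\alpha(y)=y^\nu$, where $\nu\in\mathbb Z_p$ and $\nu^{p-1}=1$.

So $L_1$ is the union of its eigenspaces. Their sum is direct, so there is only one, with eigenvalue $\lambda$ say. The order of $\lambda$ is $n$, because $\langle\alpha\rangle$ acts faithfully on the Frattini quotient. As $L_1$ generates $L(G)$, the action on $L_i$ is by $\lambda^i$. Comparing leading terms gives $\nu=\lambda^i$. ∎

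**Lemma 3.** *Assume that $G$ is non-abelian, and let $0\ne x\in L_i$.*

1. *Every $L_k$ is a finite $\mathbb F_p$-vector space.*
2. *One has $[x,L_1]=L_{i+1}$.*
3. *If $n\nmid k$, then*
$$|L_{i+k}:[x,L_k]|\le\prod_{l<k,\ l\equiv k\bmod n}|\ker(\operatorname{ad}x|L_l)|.$$
*The inequality is strict if $i$ is among the indices $l$.*

*Proof.* We first prove (3) for finite $G$. Put $j=i+k$ and assume $G_{j+1}=1$. Choose $y$ with $\bar y=x$ and $\alpha(y)=y^{\lambda^i}$. On the $\alpha$-stable subgroup $C=\{g:[g,y]\in G_j\}$, the map $\kappa(g)=[g,y]$ is a homomorphism, and $\kappa(\alpha(g))=\kappa(g)^{\lambda^k}$.

Let $u\in G_j$. By Lemma 2, the element $\alpha(yu)=y^{\lambda^i}u^{\lambda^j}$ is conjugate to $(yu)^{\lambda^i}$. Hence $yu^{\lambda^k-1}$ is conjugate to $y$. Since $\lambda^k-1$ is a unit, $\kappa$ maps onto $G_j$.

Filter $G_j$ by the subgroups $\kappa(C\cap G_l)$. For $l=k$ this subgroup is $[x,L_k]$. For $l<k$, the $l$-th factor is a quotient of $(C\cap G_l)/(C\cap G_{l+1})$, which lies in $\ker(\operatorname{ad}x|L_l)$. The factor is killed by $\lambda^l-\lambda^k$, so it is trivial unless $l\equiv k\bmod n$. Strictness follows from $\kappa(y)=1$. This proves (3), and (2) is the case $k=1$.

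Now let $G$ be arbitrary, with a finite non-abelian quotient $G/N$. If $N$ contained an element of depth $1$, then (2), applied to a sufficiently large finite quotient, would make $G/N$ abelian. So $N\subseteq G_2$. Thus $L_1$, and with it every $L_k$, is finite, and (2) and (3) hold for $G$. By (2), a surjection $L_2\to\mathbb F_p$ gives a non-degenerate pairing on $L_1$. Hence $pL_1=0$, and (1) follows. ∎

We can now prove Theorem A. Part (1) follows from Lemma 2 by considering power maps.

Let $G$ have class $2$ and let $\alpha$ be as above. By Lemma 3, the group $G$ is semi-extraspecial. If $\alpha(y)=y^\lambda$, then $\alpha$ acts on $y^p\in G_2$ through both $\lambda$ and $\lambda^2$, so $y^p=1$. By Lemma 2, the exponent of $G$ is $p$.

Conversely, let $G$ be semi-extraspecial of exponent $p$. Then $p$ is odd, and $G$ is $L_1\oplus L_2$ with product $x+y+\frac12[x,y]$. For $\lambda\in\mathbb F_p^*$, the automorphism $(\lambda,\lambda^2)$ sends each $g\notin G_2$ into $g^\lambda G_2$, the conjugacy class of $g^\lambda$. It is therefore weakly intense, which proves (2).

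Finally, suppose that $n>2$ and $L_3\neq0$. Lemma 3(3) gives $[x,L_2]=L_3$ for all non-zero $x\in L_1$. A non-zero functional on $L_3$ then embeds $L_1$ in the dual of $L_2$. However, $\operatorname{ad}x:L_1\to L_2$ is surjective and not injective. This contradiction proves (3).

## 2. A field of scalars

Throughout this section, $p$ is odd and $G$ is a pro-$p$-group of class $c\geq5$, possibly infinite, with a weakly intense automorphism of order $2$. We write $L=L(G)$ and $d=\dim_{\mathbb F_p}L_2$. Our goal is the following result, where $L_{\ge\infty}=0$.

**Proposition 4.** *The Lie ring $L/L_{\ge c}$ is a graded Lie algebra over a finite field $F$, and $L_1,L_2,L_3$ have dimensions $2,1,2$ over $F$.*

For a non-zero functional $\mu$ on $L_3$, we call $R_\mu=\{a\in L_1:\mu[a,L_2]=0\}$ a *radical*.

**Lemma 5.** *One has $\dim L_1=2d$. Each radical has dimension $d$ and is the centralizer in $L_1$ of each of its non-zero elements.*

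*Proof.* By Lemma 3(2), the pairing $\mu[\cdot,\cdot]$ on $L_1\times L_2$ has trivial right kernel, so $R_\mu$ has codimension $d$. For $a,b\in R_\mu$, the Jacobi identity gives $\mu[[a,b],L_1]=0$, and so $[a,b]=0$. Centralizers of non-zero elements of $L_1$ also have codimension $d$, which proves the last assertion.

Each non-zero functional on $L_2$ gives a symplectic form on $L_1$. As $R_\mu$ is isotropic, $\dim L_1\le2d$. The Pfaffian is a form of degree $\frac12\dim L_1$ in $d$ variables with no non-trivial zero. The Chevalley–Warning theorem gives $\dim L_1\ge2d$. ∎

**Lemma 6.** *There are two distinct radicals.*

*Proof.* Suppose that $R$ is the only radical, so that $[R,L_2]=0$. For $0\ne r\in R$ and $a,b\in L_1$, we get
$$0=(\operatorname{ad}r)^2[a,b]=2[[r,a],[r,b]].$$
Hence $[L_2,L_2]=0$, and therefore $[R,L_3]=0$. Lemma 3(3), with $x=r$ and $k=3$, gives $\dim L_4<d$.

Let $\nu\ne0$ be a functional on $L_5$ and put $N=\{a\in L_1:\nu[a,L_4]=0\}$. Then $\dim N>d$, so $N$ contains a non-zero $r\in R$. For $b\in L_1$ and $y\in L_3$, we have $\nu[[r,b],y]=\nu[r,[b,y]]=0$. Thus $\nu[L_2,L_3]=0$.

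It follows that $\nu[a,[b,[b',y]]]$, for $y\in L_2$, is symmetric in $a,b,b'\in L_1$. Choose $b,b'$ such that $\mu=\nu[b,[b',\cdot\,]]$ is non-zero on $L_3$. Then $N\subseteq R_\mu$, contradicting $\dim N>d$. ∎

**Lemma 7.** *There are a finite field $F$ and identifications $L_1=F^2$, $L_2=F$ under which the bracket $L_1\times L_1\to L_2$ is the determinant.*

*Proof.* Let $R_\mu\ne R_{\mu'}$. By Lemma 5, the radicals $R_\mu,R_{\mu'},R_{\mu+\mu'}$ are pairwise complementary. Write $L_1=E\oplus E$ so that they become the two axes and the diagonal.

As the diagonal is abelian, the pairing $[(a,0),(0,b)]$ is symmetric in $a,b$. It is non-zero when $a,b\neq0$. Choose a non-zero element $1\in E$ and identify $E$ with $L_2$ through $a\mapsto[(a,0),(0,1)]$. Then $E$ becomes a commutative unital ring without zero divisors, not known to be associative, and
$$[(a,b),(a',b')]=ab'-a'b.$$
The set $F=\{m\in E:m(ab)=(ma)b\text{ for all }a,b\}$ is a field, and the product of $E$ is $F$-bilinear. We must show that $E=F$.

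Call a functional $\tau$ on $E$ a *trace* if $\tau(a(by))$ is symmetric in $a,b,y$. For a functional $\mu$ on $L_3$, the Jacobi identity gives $\mu[(a,0),by]=\mu[(b,0),ay]$. Taking $b=1$ shows that $\mu[(a,0),y]=\tau_1(ay)$ for a functional $\tau_1$, which is then a trace. The same holds on the second axis.

Fix a non-zero trace $\tau$. Every functional on $E$ has the form $\tau(m\,\cdot)$ for a unique $m$. If it is a trace, then
$$\tau((m(ab))y)=\tau(m((ab)y))=\tau(m(a(by)))=\tau(((ma)b)y),$$
and so $m\in F$.

Now let $\nu\neq0$ be a functional on $L_4$. By what we have just shown, there are additive maps $m,m':L_1\to F$ such that
$$\nu[v,[v',y]]=\tau(\Phi(v,v')y),\qquad \Phi(v,(a,b))=m(v)a+m'(v)b.$$
By the Jacobi identity, $\Phi(v,v')-\Phi(v',v)$ is an additive function of $[v,v']$.

Suppose that $E\ne F$. The first axis is abelian, so $m(a,0)=m(1,0)a$. This lies in $F$ for all $a$, which forces $m(a,0)=0$. The second axis and the diagonal give in the same way $m'(0,a)=0$ and $m(0,a)+m'(a,0)=0$. Put $\ell(a)=m'(a,0)$. Taking $v=(a,0)$ and $v'=(0,b)$, we find
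$$\ell(a)b+\ell(b)a=\ell(1)ab+\ell(ab).$$

Since $|E|>|F|$, there is $a\ne0$ with $\ell(a)=0$. If $\ell(1)\ne0$, then $E=aE\subseteq F+Fa$, so $E$ is associative, contrary to $E\ne F$. Hence $\ell(1)=0$. Then $2\ell(b)b\in F$ for all $b$, so $\ell$ vanishes outside $F$, and thus everywhere. It follows that $\Phi=0$, contradicting $\nu\ne0$. ∎

**Lemma 8.** *Let $\mathfrak g$ be a graded Lie algebra over $F$, generated in degree $1$. Let $\omega$ be an $\mathbb F_p$-bilinear alternating $2$-cocycle on $\mathfrak g$ with trivial coefficients, homogeneous of degree at least $3$. Then $\omega(\lambda x,y)=\omega(x,\lambda y)$ for all $\lambda\in F$.*

*Proof.* The algebra $\mathfrak g\otimes_{\mathbb F_p}\overline{\mathbb F}_p$ is a direct sum of ideals, on each of which $F$ acts by scalars. By the cocycle identity, $\omega([x,x'],y)=0$ if $x,x'$ lie in one of these ideals and $y$ in another. Of two homogeneous elements of total degree at least $3$, one is a sum of brackets. So the ideals are pairwise orthogonal. ∎

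To prove Proposition 4, suppose that $\mathfrak g=L/L_{>j}$ has been given an $F$-structure, where $2\le j\le c-2$. The case $j=2$ is Lemma 7. Let $U$ be the part of degree $j+1$ of $\bigwedge_F^2\mathfrak g$, modulo the Jacobi relations. Then $\mathfrak g\oplus U$ is an $F$-Lie algebra generated in degree $1$. By Lemma 8, the bracket of $L$ induces an additive surjection $U\to L_{j+1}$.

The bracket with values in $L_{j+2}$ pulls back to a cocycle $\omega$ on $\mathfrak g\oplus U$. By Lemma 3(2), the kernel of $U\to L_{j+1}$ is $\{u:\omega(L_1,u)=0\}$. This is an $F$-subspace by Lemma 8, so the $F$-structure extends to $L_{j+1}$.

Finally, $L_3=[L_1,L_2]$ has dimension at most $2$. If it had dimension $1$, all radicals would coincide, contrary to Lemma 6. This proves Proposition 4.

## 3. The fourth layer

We keep the assumptions of Section 2, and assume moreover that $p>3$ and $c\ge10$. Dimensions are now taken over $F$. By Lemma 3(2), each of $L_1,\dots,L_9$ has dimension $1$ or $2$.

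**Proposition 9.** *One has $\dim L_4=1$.*

*Proof.* We abbreviate $[a,b]$ to $ab$, and $[a,[b,s]]$ to $abs$. Suppose that $\dim L_4=2$. For $0\neq z\in L_2$, the symmetric map $(a,b)\mapsto abz$ is non-zero on non-zero $a,b\in L_1$, by Lemma 3(2). The kernel of $\operatorname{Sym}^2L_1\to L_4$ is therefore spanned by an irreducible quadratic. Extend scalars to the quadratic extension of $F$, over which this quadratic has independent conjugate factors $x,y$. By Lemma 3(2), no non-zero element of degree at most $8$ is killed by both $x$ and $y$.

Put
$$z=xy,\quad u=xz,\quad v=yz,\quad e=xu,\quad f=yv,\quad w=uv.$$
Then $xv=yu=0$, and $e,f$ form a basis of $L_4$. Over $F$, a non-zero element of $L_3$ acts injectively on $L_1$, so Lemma 3(3) gives $L_6=[L_3,L_3]$. Thus $w$ is a basis of $L_6$. Put also
$$X=xw,\quad Y=yw,\quad A=xX,\quad B=yY,\quad C=xY,\quad D=yX,$$
$$P=2C-D,\qquad Q=C-2D.$$
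Conjugation sends $A$ to $-B$ and $P$ to $Q$. All formulas below come from expanding $\operatorname{ad}[a,b]$ as a commutator of operators.

An element $s\in L_5$ is determined by the scalars $\xi,\eta$ with $xs=\xi w$ and $ys=\eta w$. We write $s=(\xi,\eta)$. Then
$$zs=\eta X-\xi Y,\qquad us=\eta A-\xi P,\qquad vs=-\xi B-\eta Q,$$
$$zw=C-D,\qquad uw=xQ+yA,\qquad vw=yP-xB.$$
Define $\lambda,\mu$ by $ze=\lambda w$ and $zf=\mu w$. There are scalars $\beta,\gamma$ such that
$$zu=-ye=(\lambda,-1),\quad zv=xf=(1,\mu),\quad xe=(\beta,-2\lambda),\quad yf=(2\mu,\gamma).$$
Consequently $ue=3\lambda X+\beta Y$ and $vf=3\mu Y-\gamma X$. The Jacobi identities $zw=uzv-vzu$, $yue=uye$, $xvf=vxf$ and $xue=uxe$ now read
$$4(C-D)=\mu A+\lambda B,\tag{1}$$
$$A=\beta B-2\lambda Q,\tag{2}$$
$$B=\gamma A-2\mu P,\tag{3}$$
$$5\lambda A+\beta(3C-D)=0.\tag{4}$$

Suppose first that $\dim L_5=1$. Then $\lambda\mu=-1$, $\beta=2\lambda^2$ and $\gamma=2\mu^2$. Equations (2) and (3) give $\mu A=2C$ and $\lambda B=-2D$. Then (1) gives $C=D$, and (4) gives $6\lambda^2C=0$. So $L_8=0$, a contradiction.

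Hence $\dim L_5=2$. The identity $yus=uys$ reads $\xi\,yP+\eta\,xQ=0$, and so $yP=xQ=0$. If $P,Q$ are dependent, then, being conjugate, both are killed by $x$ and $y$, and so both vanish. Two cases remain.

*Case 1: $P=Q=0$.* Then $C=D=0$, and $A=\beta B$ by (2). The conjugate elements $A,-B$ span $L_8$, so both are non-zero. Hence $X,Y$ are independent and $\dim L_7=2$.

Over $F$, each non-zero element of $L_4$ acts bijectively on $L_1$. By Lemma 3(3), it then acts bijectively on $L_3$, and therefore maps $L_5$ onto $L_9\ne0$. However, for $s=(\xi,\eta)$ we have
$$es=\eta\,xA-\xi\,yA,\qquad fs=\eta\,xB-\xi\,yB.$$
So $e-\beta f$ kills $L_5$. The annihilator of $L_5$ in $L_4$ is defined over $F$, and we have a contradiction.

*Case 2: $P,Q$ are independent.* Equation (1) says that $4(P+Q)=3(\mu A+\lambda B)$. As $\lambda$ and $-\mu$ are conjugate, both are non-zero. By (2) and (3), the elements $A,B$ are independent, and
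$$P=(\gamma A-B)/(2\mu),\qquad Q=(\beta B-A)/(2\lambda).$$
Put $\theta=\lambda\mu$. Comparing coefficients in (1) gives
$$2\beta\mu=\lambda(2+3\theta),\qquad 2\gamma\lambda=\mu(2+3\theta).$$
Equation (4) says that $15\lambda A+\beta(5P-Q)=0$. The coefficient of $B$ gives $(2+3\theta)(\theta+4)=0$. If $2+3\theta=0$, then $\beta=0$, so $p=5$ and again $\theta=-4$.

Therefore $\theta=-4$, $\beta=\frac54\lambda^2$ and $\gamma=\frac54\mu^2$. For scalars $a,b$, the map $\operatorname{ad}(ae+bf):L_1\to L_5$ has determinant
$$(\beta-2\lambda^2)a^2+(1+\beta\gamma+5\theta)ab+(\gamma-2\mu^2)b^2=-\tfrac34(\lambda a+\mu b)^2.$$
The elements of $L_4$ that act singularly on $L_1$ thus form a single line. This line is stable under conjugation, so it is defined over $F$, contradicting Lemma 3(2). ∎

## 4. Pillars

In this section we prove Theorem B and verify the example from the introduction.

**Lemma 10.** *Under the assumptions of Section 3, the group $G/G_{c-2}$ is a pillar. If $c=\infty$, then $G$ is a pillar.*

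*Proof.* By Proposition 9 and Lemma 3(2), the form $(a,b)\mapsto abz$ on $L_1$ is symmetric and non-degenerate. After extending scalars, choose a basis $x,y$ of isotropic vectors and take $z=[x,y]$. Then $(\operatorname{ad}x)^3y=0$, which gives the operator identity
$$x^3y-3x^2yx+3xyx^2-yx^3=0.\tag{5}$$
The same holds with $x$ and $y$ interchanged.

Put $h_1=z$ and $h_{k+1}=xyh_k$. We claim that $x^2h_k=y^2h_k=zh_k=0$ whenever $2k+2\le c-2$. This is true for $k=1$. Assume it for $k$, and let $2k+4\le c-2$. Applying (5) to $h_k$ gives $2x^2h_{k+1}=0$, and applying it to $yh_k$ gives $3xzh_{k+1}=0$. The same equations hold with $y$ in place of $x$. By Lemma 3(2), we get $zh_{k+1}=0$, and the claim follows.

In degrees at most $c-3$, the layer $L_{2k}$ therefore has basis $h_k$, and $L_{2k+1}$ has basis $xh_k,yh_k$. The derivation $\sigma=\operatorname{ad}z$ kills the even layers. It maps each odd layer bijectively to the next, because $zxh_k=xh_{k+1}$ and $zyh_k=-yh_{k+1}$. For homogeneous $s$ and $b\in L_1$, we obtain
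$$[s,\sigma^kb]=\sigma^k[s,b]\quad\text{or}\quad[s,\sigma^kb]=(-1)^k[\sigma^ks,b],$$
according as $s$ has even or odd degree. Over $F$, the second condition for a pillar now follows from Lemma 3(2). ∎

**Lemma 11.** *For odd $p$, a concrete automorphism of a pillar is weakly intense.*

*Proof.* Let $g$ have depth $i$ and let $\epsilon$ be the sign of $(-1)^i$. Suppose that $g=yu$, with $y\in G^\epsilon$, $u\in G_j$ and $j>i$. By Lemma 1, this is possible for $j=i+1$.

If $j-i$ is even, then $gG_{j+1}\in(G/G_{j+1})^\epsilon$. If $j-i$ is odd, then $[\bar y,L_{j-i}]=L_j$, so $g$ is conjugate to $y$ modulo $G_{j+1}$. In both cases a conjugate of $g$ lies in $G^\epsilon G_{j+1}$. By induction and compactness, $g$ is conjugate to an element of $G^\epsilon$. ∎

A weakly intense automorphism of order $2$ is concrete, by Lemma 2. Theorem B thus follows from Theorem A and Lemmas 10 and 11.

**Lemma 12.** *The group $S=\mathrm S(K,\pi,t)$ is a pillar, and conjugation by $\mathrm i$ is concrete.*

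*Proof.* Put $M_n=S\cap(1+\Delta\mathrm j^n)$ and $F=\mathfrak o/\pi\mathfrak o$. The Cayley transform $m\mapsto(1+m/2)(1-m/2)^{-1}$ maps the pure quaternions in $\Delta\mathrm j^n$ bijectively to $M_n$. It identifies $M_n/M_{n+1}$ with $F[\mathrm i]\mathrm j^n$ for odd $n$, and with $F\mathrm i\mathrm j^n$ for even $n$.

Group commutators induce ring commutators on these layers. For odd $k$, they are given by
$$[a\mathrm j^n,b\mathrm j^k]=(ab^*-a^*b)\mathrm j^{n+k}\quad(n\text{ odd}),\qquad[\mathrm i\mathrm j^n,b\mathrm j^k]=2\mathrm ib\mathrm j^{n+k}\quad(n\text{ even}).$$
The first is a non-degenerate alternating form. Hence $M_n=S_n$ and $S$ is a pillar. Conjugation by $\mathrm i$ acts on the $n$-th layer as $(-1)^n$. ∎

## 5. Recovering a local field

The main result of this section is a converse to Lemma 12.

**Proposition 13.** *Let $p>3$ and let $G$ be an infinite pillar with a concrete automorphism $\alpha$. Then $G\cong\mathrm S(K,\pi,t)$ for some $K,\pi,t$.*

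These hypotheses are in force throughout the section. Let $F$ be the field from the definition of a pillar, and put $q=|F|$. Each non-zero homogeneous element of even degree acts bijectively on every odd layer. Hence each non-zero homogeneous element of odd degree acts injectively on every even layer.

### Centralizers

**Lemma 14.** *Let $1\ne a\in G^-$. Then $\mathrm C(a)$ is abelian and contained in $G^-$. For odd $k$, the image of $\mathrm C(a)\cap G_k$ in $L_k$ is the line $\ker(\operatorname{ad}\bar a|L_k)$.*

*Proof.* A non-trivial element of $G^+$ has even depth, so it does not commute with $a$. By Lemma 1, the automorphism $\alpha$ inverts $\mathrm C(a)$, which is therefore abelian.

Let $i$ be the depth of $a$, and let $g\in G^-$ have depth $k$, with $[\bar g,\bar a]=0$. Suppose that $[g,a]\in G_j$, where $j>i+k$. Modulo $G_{j+1}$ this commutator is central, so $\alpha[g,a]=[g^{-1},a^{-1}]\equiv[g,a]$. If $j$ is odd, it follows that $[g,a]\in G_{j+1}$.

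If $j$ is even, then for $u\in G_{j-i}^-$ we have $ugu\in G^-$ and $[ugu,a]\equiv[u,a]^2[g,a]\bmod G_{j+1}$. We can choose $u$ to make this trivial. Repeating these corrections gives, in the limit, an element of $\mathrm C(a)$ with leading term $\bar g$. ∎

In particular, each element of $G^-$ lies in $\mathrm C(a)$ for some $a\in G^-$ of depth $1$.

Call $a,b\in G^-$ *independent* if $\bar a,\bar b$ form an $F$-basis of $L_1$. In that case their lines in $L_k$ are complementary, since $[\bar a,\bar b]$ kills the intersection. As $G_i/G_{2i}$ is abelian, each $u\in G_i^-$ then satisfies
$$u\equiv u_1u_2\bmod G_{2i},\qquad\text{with }u_1\in\mathrm C(a)\cap G_i,\quad u_2\in\mathrm C(b)\cap G_i.\tag{6}$$

### A module at infinity

For $r\ge1$ and even $N\ge3r$, the abelian group $G_{N-r}/G_{N+r}$ is a module of order $q^{3r}$ over $(G/G_{2r})\rtimes\langle\alpha\rangle$. Filter it by the images of the $G_{N+n}$, for $|n|\le r$. For fixed $r$ there are finitely many such filtered modules, up to isomorphism. By König's lemma we can choose one for each $r$, so that each arises from the next by removing the two outer layers.

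Their limit is a $G\rtimes\langle\alpha\rangle$-module $V=V^+\oplus V^-$, with a complete, separated and exhaustive filtration $(V_n)_{n\in\mathbb Z}$. The automorphism $\alpha$ acts on $V_n/V_{n+1}$ as $(-1)^n$. Any finite range of layers of $V$ is identified with layers $L_{N+n}$ of $G$, in such a way that $g-1$ induces $\operatorname{ad}\bar g$. In particular, $G$ acts faithfully.

We write $O(i)$ for an additive map that raises the filtration by at least $i$. For $g\in G$, put $X_g=\frac12(g-g^{-1})\in\operatorname{End}(V)$. Then
$$X_{gh}=X_g+X_h+O(i+k)\qquad\text{for }g\in G_i,\ h\in G_k.\tag{7}$$
For $u\in G^-$, the operator $X_u$ anticommutes with $\alpha$. It therefore consists of two maps
$$\xi_u:V^+\to V^-,\qquad\eta_u:V^-\to V^+.$$
If $u$ has depth $i$, then $\xi_u$ raises the degree of every non-zero vector by exactly $i$, and $\eta_uV_n^-=V_{n+i}^+$. If $a,b$ are independent, then $V_{n+1}^-=\xi_aV_n^+\oplus\xi_bV_n^+$ for even $n$. Each of these statements holds on layers, and so holds by completeness.

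The square of $\frac12(u+u^{-1})=1+O(1)$ is $1+X_u^2$. Taking square roots by the binomial series, we get
$$u=\sqrt{1+X_u^2}+X_u.\tag{8}$$

### The field

**Lemma 15.** *Let $a\in G^-$ have depth $1$. There is a local field $K_a\subseteq\operatorname{End}(V^+)$, with residue field of order $q$, such that:*

1. *The space $V^+$ has dimension $1$ over $K_a$, and its filtration defines the valuation.*
2. *For each $u\in\mathrm C(a)$ there is $t_u\in K_a$ with $\xi_u=\xi_at_u$ and $\eta_u=t_u\eta_a$. The elements $t_u$ make up the valuation ring.*
3. *One has $\eta_a\xi_a\in K_a$.*

*Proof.* Let $u\in\mathrm C(a)$. As $X_u$ and $X_a$ commute, $\xi_u\eta_a=\xi_a\eta_u$. Since $\xi_a$ is injective and $\eta_a$ is surjective, there is a unique $t_u\in\operatorname{End}(V^+)$ satisfying the two equations in (2). If $u$ has depth $i$, then $t_u$ raises all degrees by exactly $i-1$. It is thus bijective on layers, and so invertible. As $\mathrm C(a)$ is abelian, we have $\xi_u\eta_{u'}=\xi_{u'}\eta_u$, and hence $t_ut_{u'}=t_{u'}t_u$.

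Let $v\in V_n^+\setminus V_{n+1}$. By (7), the map $u\mapsto t_uv$ induces an injective homomorphism from the $k$-th layer of $\mathrm C(a)$ to $V_{n+k-1}/V_{n+k}$, for each odd $k$. Both groups have order $q$. Successive approximation, again using (7), shows that $u\mapsto t_uv$ maps $\mathrm C(a)$ onto $V_n^+$.

The abelian group $T$ generated by the $t_u$, for $u\ne1$, is therefore transitive on $V^+\setminus\{0\}$. An endomorphism commuting with $T$ is determined by its value at $v$. So the centralizer of $T$ in $\operatorname{End}(V^+)$ is $T\cup\{0\}$, which is consequently a field $K_a$. Each element of $T$ shifts degrees by a constant, and (1) and (2) follow. Finally, $\eta_u\xi_a=\eta_a\xi_u$ says that $\eta_a\xi_a$ commutes with $T$, which gives (3). ∎

Being a centralizer, $K_a$ contains every endomorphism that lies in $K_a+O(i)$ for all $i$.

**Lemma 16.** *The field $K=K_a$ does not depend on $a$. Let $\mathfrak o$ be its valuation ring and let $a,b$ be independent. For each $c\in G^-$ there are $A_c,B_c\in\mathfrak o$ such that*
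$$\xi_c=\xi_aA_c+\xi_bB_c,\qquad\eta_c=A_c\eta_a+B_c\eta_b.$$
*Every element of $\mathfrak o^2$ occurs as some $(A_c,B_c)$.*

*Proof.* Given independent $a,b$, the first equation defines $A_c,B_c\in\operatorname{End}(V^+)$. Let $c$ have depth $1$ and let $u\in\mathrm C(c)$ have depth $i$. Decompose $u$ as in (6). By (7), we have $X_u=X_{u_1}+X_{u_2}+O(2i)$, that is,
$$A_ct_u=t_{u_1}+O(2i-1),\quad B_ct_u=t_{u_2}+O(2i-1),\quad t_u\eta_c=t_{u_1}\eta_a+t_{u_2}\eta_b+O(2i).\tag{9}$$
Here $t_u\in K_c$, $t_{u_1}\in K_a$ and $t_{u_2}\in K_b$.

To compare $K_c$ with $K_a$, choose $b$ independent from each of $a$ and $c$. Then $u_1$ has depth exactly $i$, so $A_ct_u=t_{u_1}(1+O(i))$. Any $s\in K_c^*$ can be written as $t_u^{-1}t_{u'}$, with $u,u'\in\mathrm C(c)\cap G_i$ and $i$ arbitrarily large. Then
$$s=(A_ct_u)^{-1}(A_ct_{u'})=(1+O(i))\,t_{u_1}^{-1}t_{u_1'}\,(1+O(i)).$$
The middle factor lies in $K_a$ and shifts degrees by the same amount as $s$. Letting $i$ grow gives $s\in K_a$. By symmetry, $K_c=K_a$.

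Now let $a,b$ be any independent pair. Dividing (9) by $t_u$ and letting $i$ grow gives $A_c,B_c\in\mathfrak o$ and the formula for $\eta_c$. The case of deeper $c$ follows from Lemmas 14 and 15(2).

Let $\mathfrak p$ be the maximal ideal of $\mathfrak o$. The map $u\mapsto(A_u,B_u)$ induces injections $L_{2k+1}\to(\mathfrak p^k/\mathfrak p^{k+1})^2$, which are bijections by counting. For $u\in G_{2k+1}^-$, we have $X_{ucu}=X_c+2X_u+O(2k+2)$. Surjectivity follows by successive approximation. ∎

### Linearity

Fix independent $a,b$ and a non-zero $v\in V^+$. Make $V$ a $K$-vector space with basis $v,\xi_av,\xi_bv$, by declaring $\xi_a$ and $\xi_b$ to be linear. By Lemma 16, every $\xi_c$ is linear. By Lemma 15, the element $Q(c)=\eta_c\xi_c$ lies in $\mathfrak p$.

The next proof borrows the classical argument for the fundamental theorem of projective geometry.

**Lemma 17.** *The action of $G$ on $V$ is $K$-linear.*

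*Proof.* By (8), an element $c\in G^-$ acts on $V^+$ as the linear map $\sqrt{1+Q(c)}+\xi_c$. So each $cV^+$ is a $K$-line. As $G=G^-G^+$ and $G^+$ preserves $V^+$, the group $G$ permutes these lines.

Let $0\ne w\in\mathfrak o\xi_av+\mathfrak o\xi_bv$. By Lemma 16, we have $w=\xi_cv$ for some $c\in G^-$. Put $\theta=(1-Q(c))^{-1/2}$, and take $c'\in G^-$ with coordinates $(\theta A_c,\theta B_c)$. Then $c'v=\theta(v+w)$. Hence $K(v+w)$ is one of our lines, and likewise so is $K(2v+w)$.

Let $g\in G^-$ and $\lambda\in K$. There are $\lambda',\lambda''\in K$ such that
$$g(\lambda v)=\lambda g(v),\quad g(\lambda(v+w))=\lambda'g(v+w),\quad g(\lambda(2v+w))=\lambda''g(2v+w).$$
The vectors $g(v)$ and $g(v+w)$ span distinct lines. Additivity gives $\lambda=\lambda''=\lambda'$, and so $g(\lambda w)=\lambda g(w)$. Every vector of $V^-$ is a multiple of such a $w$, so $g$ is linear. Since $G^-$ generates $G$ topologically, the lemma follows. ∎

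Since $X_c$ is now linear, each $\eta_c\xi_{c'}$ is a scalar. By Lemma 16, the rule $\langle\xi_cv,\xi_{c'}v\rangle=\eta_c\xi_{c'}$ defines a $K$-bilinear form on $V^-$.

**Lemma 18.** *This form is symmetric. Its Gram matrix in the basis $\xi_av,\xi_bv$ is a uniformizer times an element of $\mathrm{GL}_2(\mathfrak o)$.*

*Proof.* The entries of the matrix lie in $\mathfrak p$. If $c$ has depth $1$, then one of $\eta_a\xi_c$ and $\eta_b\xi_c$ raises degrees by exactly $2$, because no non-zero element of an odd layer is killed by both $\bar a$ and $\bar b$. This proves the second assertion.

Each $c\in G^-$ is conjugate to its inverse under the linear map $\alpha$. As $G$ is pro-$p$, it follows that $\det c=1$. Hence $G\subseteq\mathrm{SL}(V)$.

Let $h\in G^+$ act on $V^+$ as the scalar $\chi$. From $X_{hch^{-1}}=hX_ch^{-1}$, we see that $\chi^{-1}h$ is an isometry of $V^-$, and so has determinant $\pm1$ there. Thus $1=\det h=\pm\chi^3$. Since $p>3$, we get $\chi=1$.

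Let $T(g)\in K$ be the $V^+$-to-$V^+$ entry of $g\in G$. Writing $g=ch$ as in Lemma 1, we find $T(g)=T(c)=T(c^{-1})=T(g^{-1})$. By (8),
$$T(ab)=T(a)T(b)+\eta_a\xi_b,\qquad T(b^{-1}a^{-1})=T(b)T(a)+\eta_b\xi_a.$$
Therefore $\eta_a\xi_b=\eta_b\xi_a$. ∎

We can now prove Proposition 13. By Lemmas 16 and 18, we may choose $a,b$ so that the Gram matrix is $\operatorname{diag}(4\pi,-4\pi t)$, for a uniformizer $\pi$ and a unit $t$. This determines the matrices of $X_a,X_b$ in the basis $v,\xi_av,\xi_bv$. By (8) and Lemma 16, the group $G$ is the closed subgroup of $\mathrm{GL}_3(K)$ generated by
$$\{\sqrt{1+X^2}+X:X\in\mathfrak oX_a+\mathfrak oX_b\}.\tag{10}$$

On the other hand, $S=\mathrm S(K,\pi,t)$ acts faithfully by conjugation on the pure quaternions. With respect to conjugation by $\mathrm i$, the set $S^-$ consists of the elements
$$s=\sqrt{1+m^2}+m,\qquad m\in\mathfrak o\mathrm j+\mathfrak o\mathrm{ij}.$$
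One computes $X_s=\sqrt{1+m^2}\,\operatorname{ad}m$. By Hensel's lemma, $m\mapsto\sqrt{1+m^2}\,m$ permutes $\mathfrak o\mathrm j+\mathfrak o\mathrm{ij}$. Moreover,
$$(\operatorname{ad}m)(\operatorname{ad}m')\mathrm i=2(mm'+m'm)\mathrm i.$$
In the basis $\mathrm i,(\operatorname{ad}\mathrm j)\mathrm i,(\operatorname{ad}\mathrm{ij})\mathrm i$, the operators $\operatorname{ad}\mathrm j$ and $\operatorname{ad}\mathrm{ij}$ therefore have the same matrices as $X_a$ and $X_b$. So the image of $S^-$ is the set (10). By Lemma 12, the set $S^-$ generates $S$ topologically, and we conclude that $G\cong S$.

## 6. Proofs of the main theorems

### The proof of Theorem C

Assume (1). By Lemma 3(1), each $G/G_i$ is finite, so $G$ has infinite class. By Theorem A, it has a weakly intense automorphism of order $2$, which is concrete by Lemma 2. Lemma 10 gives (2). Proposition 13 shows that (2) implies (3), and Lemmas 11 and 12 show that (3) implies (1). ∎

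### The proof of Theorem D

Suppose that there are counterexamples of arbitrarily large class. For $k\ge\max\{m,3\}$, consider the isomorphism classes of pairs $(G,\alpha)$ such that:

- $G$ is an $r$-generated finite $p$-group of class $k$;
- $\alpha$ is weakly intense of order $2$;
- $G/G_m$ is not of the form $S/S_m$.

By Lemma 3, each layer of such a group has order at most $p^r$. These classes therefore form finite sets, which are non-empty by Theorem A. Factoring out the last layer turns the sets into an inverse system.

A compatible sequence yields an infinite non-abelian pro-$p$-group $G$ with an automorphism of order $2$, which is weakly intense by compactness. Since $G/G_m$ is not of the form $S/S_m$, this contradicts Theorem C. ∎
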